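\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\K}{\overline{\mathbb Q}}\newcommand{\cO}{\mathcal O}
\newcommand{\rr}{\mathsf r}\newcommand{\sss}{\mathsf s}
\newcommand{\sx}{\mathsf x}\newcommand{\sy}{\mathsf y}\newcommand{\sz}{\mathsf z}
\newcommand{\sT}{\mathsf T}\newcommand{\sZ}{\mathsf Z}
\newcommand{\bw}{\mathbf w}\newcommand{\hh}{\mathfrak h}
\newcommand{\vth}{\vartheta}\newcommand{\JD}{J\!D}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Universal DAHA-hyperpolynomials]
{Universal DAHA-hyperpolynomials of torus knots via Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

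\begin{document}

\begin{abstract}
We prove that the DAHA-Jones polynomials of a given torus knot, colored by the maximal short root and taken with $k_{\rm sht}=k_{\rm lng}$, are specializations of one Laurent polynomial in four variables for all reduced irreducible root systems. Two of the variables are Vogel's parameters, which enter as the weights of Kleinian singularities. In particular, every torus knot has a hyperpolynomial for the whole Deligne-Gross exceptional series, including $G_2$ and $F_4$. The proof combines point counts in affine Grassmannians, Smith theory and Thom polynomials.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{\sc Introduction}

We show that the refined invariants of all torus knots are {\em universal} in the sense of Vogel. For each $T^{\rr,\sss}$ there is a Laurent polynomial $U_{\rr,\sss}(q,t,x,y)$ which becomes the DAHA-Jones polynomial of any prescribed root system when $x,y$ are replaced by two monomials in $t$. The color is the maximal short root $\vth$. In types $A,D,E$ this is the adjoint representation.

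\smallskip
{\sf Exceptional series.}
Cherednik and Elliot \cite{CE} combined the adjoint DAHA-Jones polynomials of $A_1,A_2,D_4,E_6,E_7,E_8$ into one polynomial in $q,t,a$ for the knots $T^{3,2}$ and $T^{4,3}$. They did so by matching the monomials of computed examples, and they left two problems open. The first is to treat arbitrary torus knots. The second is to include the remaining members $G_2,F_4$ of the Deligne-Gross series \cite{DG}, for which the substitution suggested by the dual Coxeter number fails.

Theorem \ref{EXC} solves both problems. The substitutions for $G_2$ and $F_4$ turn out to be $a=-\omega t$ and $a=t^2$, where $\omega$ is a primitive cube root of unity.

\smallskip
{\sf Vogel's universality.}
Vogel's parameters \cite{Vo} place the classical and exceptional series in one plane. Universal formulas for the adjoint quantum invariants were found for torus knots with at most four strands \cite{MMM,BM} and for arborescent knots \cite{MM}. Bishler, Mironov and Morozov \cite{BMM} conjectured that the refined invariants are universal in the simply-laced case, and verified this for the links $T^{2,2n}$. The survey \cite{MMk} describes the present state of the subject.

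Theorem \ref{MAIN} establishes refined universality for all torus knots, with the symmetry in two Vogel parameters. It also covers the non-simply-laced systems, once the adjoint color is replaced by $\vth$. We do not prove the further symmetry between $x,y$ and $q^{-1}$ proposed in \cite{BMM}.

The essential point is that there are no denominators. This amounts to congruences of high order, at roots of unity $t$, between the invariants of different root systems. For instance, the classical series determine the $E_8$ polynomial of every torus knot modulo $(1-t^4)(1-t^8)(1-t^{10})(1-t^{18})$. For Vogel's algebra of diagrams, an interpolation theorem of this kind is due to Patureau-Mirand \cite{PM}.

\smallskip
{\sf The key construction.}
We express the invariants through weighted counts in an affine Grassmannian over a field with $1/t$ elements. If $t$ is congruent to a root of unity modulo a prime $\ell$, then a finite $\ell$-subgroup of a torus acts on everything that is counted. Its fixed points give an expansion
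$$
\text{count for }R\ =\ \sum_\tau N_\tau(R)\,c_\tau,\qquad \ell^{\,r(\tau)}\mid c_\tau .
$$
Here $N_\tau(R)$ is the number of root subsystems of a certain type $\tau$, and $c_\tau$ does not depend on $R$. We then identify $N_\tau(R)$ with the degree of a stratum in the deformation of a Kleinian singularity. It is therefore the value of a Thom polynomial, of degree $r(\tau)$, at the weights of the singularity. These weights are Vogel's parameters.

Several ingredients have a history. The link between constant terms and Demazure-Lusztig operators goes back to \cite{Ca}. The tori we use are those of \cite{BrM}, and Smith theory was applied to Hecke algebras in \cite{TV}. For Thom polynomials and their values at quasi-homogeneous singularities, see \cite{Ri,Ka}. The folding of Kleinian singularities is from \cite{Sl}. Numerical relations between Vogel's parameters and the McKay correspondence were discussed in \cite{KM}.

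\smallskip
{\sf The structure of the paper.}
Section \ref{S1} states the theorems and reduces them to a claim about words in a few operators. Section \ref{S2} realizes these operators in affine Grassmannians. Section \ref{S3} proves the expansion above, and Section \ref{S4} treats the numbers $N_\tau$. The proofs are completed in Section \ref{S5}. Section \ref{S6} contains examples.

\section{\sc Universal hyperpolynomials}\label{S1}

\subsection{\bf DAHA-Jones polynomials}
\subsubsection{\sf Definition}
We use the conventions of \cite{CJJ,CE}. Let $R$ be a reduced irreducible root system, with $(\alpha,\alpha)=2$ for short roots. Let $Q$ be its root lattice, $\rho$ the half-sum of its positive roots, and $\nu_\alpha=(\alpha,\alpha)/2$. Throughout the paper
$$t_\alpha=t^{\nu_\alpha},\qquad\text{that is,}\qquad k_{\rm sht}=k_{\rm lng}.$$
Put $t_i=t_{\alpha_i}$, $t_0=t$ and $X_{\alpha_0}=qX_\vth^{-1}$. The generators $T_i$ of DAHA act on Laurent polynomials in $X$ by
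\begin{equation}\label{DL}
\sT_i:=t_i^{-1/2}T_i=s_i+(1-t_i^{-1})(X_{\alpha_i}-1)^{-1}(s_i-1),
\end{equation}
where $s_0(X_b)=X_bX_{\alpha_0}^{(b,\vth)}$. The coinvariant is $\{H\}=\ev(H(1))$, where $\ev(X_b)=t^{-(\rho,b)}$. The automorphisms $\tau_\pm$ fix $T_i$ for $i>0$, and
\begin{equation}\label{tau}
\begin{aligned}
&\tau_+(X_\vth)=X_\vth, &&\tau_+(T_0)=q^{-1}X_\vth T_0^{-1},\\
&\tau_-(T_0)=T_0, &&\tau_-(X_\vth)=qT_0X_\vth^{-1}T_{s_\vth}^{-1}.
\end{aligned}
\end{equation}

For coprime $\rr,\sss>0$, let $\hat\gamma$ be a product of $\tau_+$'s and $\tau_-$'s lifting a matrix with first column $(\rr,\sss)^{tr}$. With $P_\vth$ the Macdonald polynomial, the reduced DAHA-Jones polynomial \cite{CJ} is
$$\JD^R=\JD^R_{\rr,\sss}(\vth;q,t)=\{\hat\gamma(P_\vth)\}/\ev(P_\vth).$$
By \cite[Theorem 1.2]{CJJ}, it is a Laurent polynomial, and it is unchanged if $P_\vth$ is replaced by the nonsymmetric Macdonald polynomial $E_\vth$.

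\subsubsection{\sf Folding and Vogel's parameters}
There is a simply-laced system $\Delta$ with a diagram automorphism $\sigma$ such that $R$ consists of the sums over the $\sigma$-orbits in $\Delta$. The roots in each orbit are mutually orthogonal. Then $Q=Q(\Delta)^\sigma$, the vector $\rho$ is the same for both systems, and $\vth$ is the highest root $\theta$ of $\Delta$. We write $h$ for the Coxeter number {\em of $\Delta$}, so that $(\rho,\vth)=h-1$.

We attach to $R$ the following monomials $x,y$ and $z=xy/t$.
\begin{equation}\label{table}
\begin{array}{|l|c|c|c|c|c|}\hline
R&\Delta&f&x&y&z\\ \hline\hline
A_n,\ n\ge1&A_n&\sx^{n+1}+\sy^2&t&\pm t^{(n+1)/2}&\pm t^{(n+1)/2}\\
B_n,\ n\ge2&A_{2n-1}&\sx^{2n}+\sy^2&-t&\pm t^n&\mp t^n\\
C_n,\ n\ge3&D_{n+1}&\sx^n+\sx\sy^2&t^2&-t^{n-1}&-t^n\\
D_n,\ n\ge4&D_n&\sx^{n-1}+\sx\sy^2&t^2&t^{n-2}&t^{n-1}\\
E_6&E_6&\sx^4+\sy^3&t^3&t^4&t^6\\
E_7&E_7&\sx^3\sy+\sy^3&t^4&t^6&t^9\\
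E_8&E_8&\sx^5+\sy^3&t^6&t^{10}&t^{15}\\
F_4&E_6&\sx^4+\sy^3&-t^3&t^4&-t^6\\
G_2&D_4&\sx^3+\sy^3&\omega t^2&\omega^2t^2&t^3\\
A_1&A_1&\sx\sy&t^{4/3}&t^{2/3}&t\\ \hline
\end{array}
\end{equation}
Both signs are allowed, and in the last row $t^{1/3}$ is any cube root of $t$. In every row $z^2=t^h$, and the matrix $\mathrm{diag}(x,y,z)$ preserves the Kleinian surface $\sz^2=f(\sx,\sy)$ of type $\Delta$.

Let $m_1,m_2$ be the exponents of $t$ in $x,y$. In the simply-laced rows, $(-2,2m_1,2m_2)$ are Vogel's parameters.

\subsection{\bf The main theorems}

\begin{theorem}\label{MAIN}
{\sf Universality.} For every torus knot $T^{\rr,\sss}$ there is a Laurent polynomial $U_{\rr,\sss}\in\Q[q^{\pm1},t^{\pm1},x^{\pm1},y^{\pm1}]$, symmetric in $x,y$, such that
$$U_{\rr,\sss}(q,t,x,y)=\JD^R_{\rr,\sss}(\vth;q,t)$$
for every row of (\ref{table}). It can be chosen so that $U_{\rr,\sss}-1$ is divisible by $1-qt^{-1}z^2$.
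\end{theorem}

\begin{theorem}\label{EXC}
{\sf Exceptional series.} For every torus knot there is a unique $K_{\rr,\sss}\in\Z[q^{\pm1},t^{\pm1},a]$ with $\deg_aK_{\rr,\sss}\le11$ such that
$$H_{\rr,\sss}(q,t,a)=1+(1-qt^{-1}a^6)\,K_{\rr,\sss}$$
equals $\JD^R_{\rr,\sss}(\vth;q,t)$ under each of the following substitutions:
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
R&A_1&A_2&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
-a&t^{1/3}&t^{1/2}&\omega t&t&-t^2&t^2&t^3&t^5\\ \hline
\end{array}
$$
\end{theorem}

The factor $1-qt^{-1}a^6$ is the canceling differential observed in \cite{CE}. Both theorems concern $\JD^R$ itself, whereas \cite{CE} divides it by its lowest monomial. For the two knots considered there, this amounts to multiplication by $q^{\rr\sss}t^{(\rr+\sss-1)(h-1)}$, which is again a monomial in $q,t,z$.

\subsection{\bf Reduction to words}
Consider the following operators on $\Z[t^{\pm1}][X_b,\,b\in Q]$:
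$$\sZ=t^{h-1}X_\vth,\qquad \sT=t^{3/2-h}\,T_{s_\vth},\qquad \Pi_j\quad(j\in\Z),$$
where $\Pi_j$ is the projection onto the span of the $X_b$ with $(b,\vth)=j$. The reflection $s_\theta$ has length $2h-3$ for $\Delta$, so $\sT$ is the product of the $\sT_i$ along a reduced word for $s_\vth$.

A {\em word} $\bw$ is a formal product of the letters $\sZ^{\pm1},\sT^{\pm1},\Pi_j$. Put
$$\br\bw_R=\ev(\bw(1))\in\Z[t^{\pm1}].$$

By (\ref{DL}), the operators $\sT_i^{\pm1}$ $(i\ge0)$ send $X_b$ to a combination of monomials on the segment joining $b$ with its reflection. Hence, in a product containing $m$ factors $X_\vth^{\pm1}$ and applied to $1$, all exponents $b$ stay in the convex hull of the Weyl orbit of $m\vth$. There
\begin{equation}\label{hull}
|(b,\vth)|\le2m,\qquad|(b,\rho)|\le m(h-1).
\end{equation}
In particular, for fixed $\bw$ the exponents of $t$ in $\br\bw_R$ are $O(h)$.

Put $u=x+y$. The symmetric Laurent polynomials in $x,y$ over $\Q[t^{\pm1}]$ form the ring $\Q[t^{\pm1},z^{\pm1},u]$.

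\begin{proposition}\label{WORD}
For every word $\bw$ there is an element of $\Q[t^{\pm1},z^{\pm1},u]$ that specializes to $\br\bw_R$ in every row of (\ref{table}).
\end{proposition}

{\it Deduction of Theorem \ref{MAIN}.}
One has $E_\vth=X_\vth+\text{const}$, and the evaluation formula (see \cite{CJJ}) gives $\ev(E_\vth)=t^{1-h}(1-qt^h)/(1-qt^{h-1})$. Therefore
\begin{equation}\label{KR}
K^R:=\frac{\JD^R-1}{1-qt^{h-1}}=\frac{t^{h-1}\{\hat\gamma(X_\vth)\}-1}{1-qt^h}.
\end{equation}
The two denominators are coprime, so $K^R$ is a Laurent polynomial.

By (\ref{tau}), $\hat\gamma(X_\vth)$ is a product of $q^{\pm1},X_\vth^{\pm1},T_0^{\pm1},T_{s_\vth}^{\pm1}$ which does not depend on $R$. The total number of factors $T_0^{\pm1},T_{s_\vth}^{\pm1}$ in it is even. By (\ref{DL}), the operator $\sT_0^{\pm1}\Pi_j$ is $\Pi_j$ followed by a Laurent polynomial in $t$ and $X_{\alpha_0}=qt^{h-1}\sZ^{-1}$, and this polynomial does not depend on $R$ either. By (\ref{hull}), we may insert $\sum_{|j|\le 2m}\Pi_j$ to the right of each $T_0^{\pm1}$. Thus
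\begin{equation}\label{expand}
t^{h-1}\{\hat\gamma(X_\vth)\}-1=\sum_\bw C_\bw(q,t,t^h)\,\br\bw_R,
\end{equation}
a finite sum in which the $C_\bw$ are integral Laurent polynomials independent of $R$.

By Proposition \ref{WORD}, the expression (\ref{expand}) is the specialization of some $G\in\Q[q^{\pm1},t^{\pm1},z^{\pm1},u]$. Expand $G/(1-qz^2)$ in increasing powers of $q$, and discard the terms of degree at least $\deg_qG$. The result $K$ specializes to $K^R$, since $\deg_qK^R<\deg_qG$. Take $U_{\rr,\sss}=1+(1-qt^{-1}z^2)K$.\qed

\section{\sc Affine Grassmannians}\label{S2}

\subsection{\bf The operators}
Let $k$ be a finite field of characteristic $p$, and put $F=k((\varpi))$, $\cO=k[[\varpi]]$. Let $G$ be a simply connected, absolutely almost simple $k$-group of simply-laced type. It is quasi-split, and it is determined by its {\em type} $(\Delta,\sigma)$. Here $\sigma$ may be any diagram automorphism. We identify roots with coroots.

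Fix a $k$-rational coroot $\theta:\mathbb G_m\to G$. By Lang's theorem it is unique up to $G(k)$-conjugacy. Let $L$ be its centralizer, and let $N_\pm$ be the unipotent subgroups on which it has positive and negative weights. Let $n\in G(k)$ represent $s_\theta$ in the corresponding $SL_2$.

Put $\Gr=G(F)/G(\cO)\supset\Gr_L=L(F)/L(\cO)$, with base point $o$. Every $N_\pm(F)$-orbit in $\Gr$ meets $\Gr_L$ in one point, which defines retractions $r_\pm:\Gr\to\Gr_L$. The root $\theta$ extends to a character of $L$, and its valuation defines $\deg:\Gr_L\to\Z$.

For $e\in\Gr_L$ consider the orbits $O_+(e)=N_-(\varpi\cO)e$ and $O_-(e)=N_+(\cO)e$, where $N_-(\varpi\cO)$ is the congruence subgroup. Their cardinalities are powers of $p$. Define operators on finitely supported functions $\Gr_L\to\Z[1/p]$ by
\begin{equation}\label{Mpm}
M_\pm\,\delta_e=\frac1{|O_\pm(e)|}\sum_{e'\in O_\pm(e)}\delta_{r_\pm(e')}.
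\end{equation}

\begin{lemma}\label{TRI}
The operators $M_\pm$ preserve the functions supported on the finite set of points of $\Gr_L$ in any given Schubert variety of $G$. They are triangular with respect to $\deg$, with diagonal entries $|O_\pm(e)|^{-1}$. In particular they are invertible.
\end{lemma}

{\it Proof.} For $e'\in O_\pm(e)$, the points $e$ and $r_\pm(e')$ are the two limits of the $\theta(\mathbb G_m)$-orbit of $e'$. Schubert varieties are projective and $G(\cO)$-stable, which gives the first claim. Up to a constant factor, $\deg$ is the weight of $\theta(\mathbb G_m)$ on the fibers of an ample line bundle. So if $e'\ne e$, the two limits have different degrees, and the sign of the difference depends only on $\pm$.\qed

\smallskip
We let the letters act on these functions as follows: $\sZ$ is the translation by $\theta(\varpi)$, $\Pi_j$ is the restriction to $\deg=j$, and
$$\sT=M_+M_-^{-1}\,n.$$
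The choice of $n$ is immaterial, because $\theta(k^\times)$ acts trivially on $\Gr_L$. Let $\br\bw_G\in\Z[1/p]$ be the sum of the values of $\bw(\delta_o)$. It depends only on $k$ and on the type of $G$.

\subsection{\bf Comparison with DAHA}

\begin{proposition}\label{MODEL}
If the type of $G$ folds to $R$, then $\br\bw_G$ is the value of $\br\bw_R$ at $t=1/|k|$.
\end{proposition}

{\it Proof.} Choose a Borel $k$-subgroup $B$ for which $\theta$ is the highest root, and a maximal $k$-torus in $B\cap L$. The $k$-rational cocharacters of this torus form $Q$, and the relative Weyl group is that of $R$. Put $t=1/|k|$. For $w$ in this Weyl group and a finitely supported function $\Phi$ on $\Gr$, set
$$c_w(\Phi)=\sum_{b\in Q}t^{(w\rho,b)}X_b\sum_{e\in U_w(F)\varpi^bo}\Phi(e),$$
where $U_w$ is the unipotent radical of $wBw^{-1}$. Write $c=c_1$.

\smallskip
{\sf Step 1.} Let $I\subset G(\cO)$ be the preimage of $B(k)$. We claim that
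\begin{equation}\label{cw}
c(\Phi)=\sT_w\,w^{-1}c_w(\Phi)\quad\text{for $I$-invariant }\Phi,
\end{equation}
where $\sT_w$ is the product of the $\sT_i$ along a reduced word.

By induction it suffices to show that $c_w(\Phi)=\sT_\alpha s_\alpha\,c_{ws_i}(\Phi)$ whenever $\alpha=w\alpha_i>0$, where $\sT_\alpha=w\sT_iw^{-1}$. The two Borel subgroups involved generate a parabolic subgroup. Push $\Phi$ forward along its unipotent radical. This reduces the claim to its Levi subgroup, whose derived group is $SL_2$ over a field with $1/t_\alpha$ elements. The resulting function is invariant under the standard Iwahori subgroup.

We may thus take for $\Phi$ the uniform probability distribution on the Iwahori orbit of $\varpi^bo$ in this Levi subgroup. Put $j=(b,\alpha^\vee)$, and let $u_{\pm\alpha}$ be the root subgroups. If $j=0$, the orbit is a point and the claim is clear. If $j>0$, it consists of the points $u_\alpha(\phi)\varpi^bo$ with $\mathrm{val}\,\phi\ge0$. For $\mathrm{val}\,\phi=i<j$, such a point lies in the $u_{-\alpha}(F)$-orbit of $\varpi^{s_\alpha b+i\alpha}o$. If $j<0$, the orbit consists of the points $u_{-\alpha}(\phi)\varpi^bo$ with $\mathrm{val}\,\phi\ge1$. For $\mathrm{val}\,\phi=i<-j$, such a point lies in the $u_\alpha(F)$-orbit of $\varpi^{s_\alpha b-i\alpha}o$. Up to a common factor, we obtain:
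\begin{align*}
j>0:\quad&c_w=X_b,\qquad c_{ws_i}=X_b+(1-t_\alpha)\sum_{l=1}^{j}X_{b-l\alpha};\\
j<0:\quad&c_{ws_i}=X_b,\qquad c_w=t_\alpha^{-1}\Bigl(X_b+(1-t_\alpha)\sum_{l=1}^{-j-1}X_{b+l\alpha}\Bigr).
\end{align*}
For $j<0$, formula (\ref{DL}) gives $\sT_\alpha s_\alpha c_{ws_i}=c_w$ directly. For $j>0$, it gives $\sT_\alpha^{-1}c_w=s_\alpha c_{ws_i}$, using $\sT_\alpha^{-1}=t_\alpha\sT_\alpha+1-t_\alpha$. This proves (\ref{cw}).

\smallskip
{\sf Step 2.} All letters preserve the $L(\cO)$-invariant functions $\varphi$ on $\Gr_L$. Clearly $c(\delta_o)=1$, the map $c$ intertwines $\sZ$ and $\Pi_j$ with their namesakes, and $\ev(c(\varphi))$ is the sum of the values of $\varphi$. It remains to treat $\sT$.

Let $\mathcal U\subset G(\cO)$ be the preimage of $N_+(k)$, and let $\Phi$ be the average of $\varphi$ over $\mathcal U$. It is invariant under $L(\cO)\,\mathcal U\supset I$. The group $\mathcal U$ is the product, in any order, of $N_+(\cO)$, $N_-(\varpi\cO)$ and the congruence subgroup of $L(\cO)$. Hence $(r_\pm)_*\Phi=M_\pm\varphi$, and so
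$$c(\Phi)=c(M_+\varphi),\qquad s_\vth\,c_{s_\vth}(\Phi)=c(n^{-1}\Phi)=c(nM_-\varphi).$$
Now (\ref{cw}) reads $c\,M_+=\sT\,c\,nM_-$. Since $n^2$ acts trivially on $\Gr_L$, this is $\sT\,c=c\,M_+M_-^{-1}n$.\qed

\section{\sc Smith theory}\label{S3}

\subsection{\bf Closed subsystems}
Fix a root of unity $\zeta$ and a type $(\Delta,\sigma)$. Let $\hh$ be the complex span of $\Delta$, and $\hh_\theta=\theta^\perp$. The stabilizer $W_\theta$ of $\theta$ in the Weyl group $W$ of $\Delta$ is a reflection group on $\hh_\theta$. Choose $w\in\sigma W_\theta$ whose $\zeta$-eigenspace $E\subset\hh_\theta$ has maximal dimension.

We use Springer's theorem \cite[Theorems 3.4 and 6.2]{Sp}: the $\zeta$-eigenspace of any element of $\sigma W_\theta$ is contained in a $W_\theta$-translate of $E$.

For $\lambda\in\hh_\theta$, let $\Psi_\lambda$ be the irreducible component containing $\theta$ of the root system $\{\alpha\in\Delta:(\alpha,\lambda)=0\}$. The systems $\Psi_\lambda$ with $\lambda\in E$ will be called {\em closed}. A closed subsystem $\Psi$ is $w$-stable. Its {\em type} $\tau$ is the isomorphism class of $\Psi$ with the diagram automorphism induced by $w$. Put
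$$r(\tau)=\dim(E\cap\C\Psi),\qquad N_\tau(\Delta,\sigma)=\#\{\text{closed subsystems of type }\tau\}.$$

\begin{lemma}\label{CLOSED}
The numbers $N_\tau(\Delta,\sigma)$ do not depend on $w$, and $r(\tau)$ depends only on $\tau$ and $\zeta$. If $\Psi$ is closed of type $\tau$, then it contains exactly $N_{\tau'}(\tau)$ closed subsystems of type $\tau'$.
\end{lemma}

{\it Proof.} Two choices of $w$ with the same $E$ differ by a product of reflections in roots orthogonal to $E$ and $\theta$. Each such root lies in $\Psi$ or is orthogonal to it, so the type of $\Psi$ is unchanged. With Springer's theorem, this gives the first claim.

Next, $E=(E\cap\C\Psi)\oplus(E\cap\Psi^\perp)$. Multiplying $w$ by an element of $W(\Psi)_\theta$ does not affect the second summand. So the first summand is an eigenspace of maximal dimension for the type $\tau$.

Finally, for irreducible $\Psi'\ni\theta$, consider the roots whose restrictions to $E$ lie in the span of the restrictions of $\Psi'$. The system $\Psi'$ is closed exactly when it is the component of $\theta$ in this set. For $\Psi'\subset\Psi$ this component lies in $\Psi$, so the condition is the same in $\Psi$ and in $\Delta$.\qed

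\smallskip
Fix $k$ and $\bw$, and write $\br\bw_\tau$ for $\br\bw_G$ with $G$ of type $\tau$. Induction on the rank defines numbers $c_\tau\in\Z[1/p]$ by
\begin{equation}\label{ctau}
\br\bw_\tau=\sum_{\tau'}N_{\tau'}(\tau)\,c_{\tau'}.
\end{equation}
They depend on $k,\bw,\zeta,\tau$, but not on an ambient root system.

\subsection{\bf The congruences}

\begin{proposition}\label{SMITH}
Let $\ell$ be a sufficiently large prime, depending on $\Delta$ and $\zeta$, with an embedding $\Q(\zeta)\subset\Q_\ell$. Suppose that $|k|\,\zeta\equiv1\pmod\ell$. Then $c_\tau\in\ell^{\,r(\tau)}\Z_\ell$ for the type $\tau$ of every closed subsystem of $\Delta$.
\end{proposition}

{\it Proof.} {\sf Step 1. The group $S$.} Let $G$ have type $(\Delta,\sigma)$. The group $L$ has a maximal $k$-torus whose $\bar k$-points are $Q(\Delta)\otimes\bar k^\times$, with Frobenius acting as $w\otimes|k|$. Let $S\subset Q(\Delta)\otimes\mu_\ell$ be the reduction of $E$ modulo $\ell$. Since $|k|\zeta\equiv1$, we have $S\subset L(k)$. The root $\theta$ is trivial on $S$, so $S$ commutes with $n$.

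For large $\ell$, the roots satisfy the same linear dependencies on $S$ as on $E$. For a subgroup $A\subset S$, let $\Psi_A$ be the component of $\theta$ among the roots trivial on $A$. It is then a closed subsystem. Conversely, for closed $\Psi$ of type $\tau$, the common kernel $S_\Psi\subset S$ of its roots satisfies
\begin{equation}\label{index}
\Psi_{S_\Psi}=\Psi,\qquad[S:S_\Psi]=\ell^{\,r(\tau)}.
\end{equation}

Let $G_A$ be generated by the root subgroups of $\Psi_A$. It is a simply connected $k$-group, of the same type as $\Psi_A$, containing $\theta$ and $n$. A root that is not orthogonal to $\theta$ and is trivial on $A$ belongs to $\Psi_A$. Hence
\begin{equation}\label{fixN}
N_\pm^A=N_\pm\cap G_A .
\end{equation}

\smallskip
{\sf Step 2. Admissible families.} Let $Y$ be an $S$-set. A {\em family} on $Y$ is a collection of finitely supported functions $\varphi_A:Y^A\to\Z_\ell$, one for each subgroup $A\subset S$. An $S$-map $Y'\to Y$ with $Y'$ finite gives a family, by counting the $A$-fixed points in its fibers. We call the $\Z_\ell$-linear combinations of these families {\em admissible}.

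Admissibility is preserved by push-forward, by pull-back along maps with finite fibers, and by restriction to stable subsets. Moreover, let $Y$ be finite, and let an automorphism of the module of all families preserve admissibility. Then so does its inverse, by the Cayley-Hamilton theorem.

Let the letters act on families on $\Gr_L$, replacing each orbit in (\ref{Mpm}) by its set of $A$-fixed points. For $e\in\Gr_L^A$, the set $O_\pm(e)^A$ is a single orbit of the $A$-fixed part of the acting pro-$p$ group, because $\ell\ne p$. So its cardinality is a power of $p$, and Lemma \ref{TRI} holds for each $A$.

Multiplication by $|O_\pm(e)^A|$ is a pull-back followed by a push-forward. Division by it therefore preserves admissibility. It follows that $M_\pm$ and their inverses preserve admissibility. The same is clear for $n$, $\sZ^{\pm1}$ and $\Pi_j$. Hence $\bw(\delta_o)$ is an admissible family.

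\smallskip
{\sf Step 3.} By (\ref{fixN}), the $A$-component of $\bw(\delta_o)$ is the function $\bw(\delta_o)$ for the group $G_A$, extended by zero. Pushing forward to a point, we see that $A\mapsto\br\bw_{G_A}$ is admissible. Decomposing $S$-sets into orbits gives
$$\br\bw_{G_A}=\sum_{S'\supset A}n_{S'}\,[S:S'],$$
where the $n_{S'}\in\Z_\ell$ are indexed by the subgroups $S'\subset S$.

On the other hand, a closed $\Psi$ lies in $\Psi_A$ exactly when $S_\Psi\supset A$. So Lemma \ref{CLOSED} and (\ref{ctau}) give
$$\br\bw_{G_A}=\sum_{\Psi:\ S_\Psi\supset A}c_{\tau(\Psi)}.$$
Both formulas hold for all $A$, and the map $\Psi\mapsto S_\Psi$ is injective by (\ref{index}). By M\"obius inversion, $c_{\tau(\Psi)}=n_{S_\Psi}[S:S_\Psi]$.\qed

\section{\sc Kleinian singularities}\label{S4}

Put $t=v^6$, so that all entries of (\ref{table}) are monomials in $v$. For a given row, let $g(v)=\mathrm{diag}(x,y,z)$. We also allow $\sx$ and $\sy$ to be interchanged in any row.

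\begin{proposition}\label{THOM}
Let $\xi$ be a root of unity, $\zeta=\xi^6$, and let $\tau$ be a type. Consider finitely many rows of (\ref{table}) with the same matrix $g=g(\xi)=\mathrm{diag}(x_0,y_0,z_0)$. There is a polynomial $\mathcal P_\tau$ over $\Q$, of degree at most $r(\tau)$, such that
$$N_\tau(\Delta,\sigma)=\mathcal P_\tau(m_1,m_2)$$
for all these rows. If $x_0=y_0$, it can be chosen symmetric.
\end{proposition}

\subsection{\bf The critical locus}
\subsubsection{\sf Periods}
Let $f_\beta=f+\sum\beta_i\phi_i$, where the $\phi_i$ form a monomial basis of the Jacobian algebra of $f$. Let $\mathcal X_\beta$ be the surface $\sz^2=f_\beta$, and let $\mathcal B$ be the space of parameters $\beta$. We use the following classical facts \cite{Lo,Sl}.

\begin{enumerate}
\item The second homology of the minimal resolution of $\mathcal X_\beta$ is identified with $Q(\Delta)$, canonically up to $W$.
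\item The periods of $d\sx\,d\sy/\sz$ give an isomorphism $\mathcal B\cong\hh/W$. The pull-back of the family to $\hh$ has a simultaneous resolution.
\item If $\beta$ is the image of $\lambda\in\hh$, the singular points of $\mathcal X_\beta$ correspond to the irreducible components of $\{\alpha:(\alpha,\lambda)=0\}$. The exceptional curves over a singular point form a base of its component.
\item The family is versal at every singular point of every fiber.
\end{enumerate}

The matrix $g(v)$ acts on the family and multiplies the $2$-form by $xy/z=t$. So it acts on $\hh/W$ by $\lambda\mapsto t\sigma^{-1}\lambda$, where $\sigma^{-1}$ is the diagram automorphism induced by $g(1)$. Its order can be read from the action on the $\phi_i$. It is $2$ for $B_n,C_n,F_4$, it is $3$ for $G_2$, and it is $1$ otherwise. Thus $\sigma$ is the automorphism used in the folding.

\subsubsection{\sf Fixed points}
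Let $\mathcal C$ be the variety of pairs consisting of $\beta\in\mathcal B$ and a singular point of $\mathcal X_\beta$. By (4) it is smooth. It is finite and birational over the discriminant, and so is $\hh_\theta/W_\theta$. Hence
$$\mathcal C\cong\hh_\theta/W_\theta .$$
The image of $\lambda\in\hh_\theta$ is the singular point with root system $\Psi_\lambda$. Indeed, this holds for generic $\lambda$, and the exceptional curve of class $\pm\theta$ specializes to a cycle of the same class.

By Springer's theorem, the finite map $\pi:E\to\mathcal C^g$ is surjective. Both varieties are smooth, so $\pi$ is flat.

At a point of $\mathcal C^g$, the matrix $g$ acts on the singularity and on its resolution graph. This defines a {\em type} of the point. The type of $\pi(\lambda)$ is that of the closed subsystem $\Psi_\lambda$. To see this, let $w'$ be the inverse of the action of $g$ on homology. Then $w'\in\sigma W$, and $w'\lambda=\zeta\lambda$ because $g$ multiplies the form by $\zeta$. So $w^{-1}w'$ fixes $\lambda$ and is a product of reflections in roots orthogonal to $\lambda$. Thus $w$ and $w'$ induce the same diagram automorphism of $\Psi_\lambda$.

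Let $\mathcal C_\tau\subset\mathcal C^g$ be the closure of the set of points of type $\tau$, with its reduced structure.

\begin{lemma}\label{MULT}
There is an integer $\mu_\tau>0$, depending only on $\tau$ and $\zeta$, such that
$$\pi^*[\mathcal C_\tau]=\mu_\tau\sum_{\Psi\text{ closed of type }\tau}[E\cap\Psi^\perp]$$
as cycles. In particular, $\mathcal C_\tau$ is empty or of pure codimension $r(\tau)$.
\end{lemma}

{\it Proof.} The equality of supports follows from the description of the types and the flatness of $\pi$. Let $\lambda$ be a generic point of $E\cap\Psi^\perp$. Its stabilizer in $W_\theta$ is $W(\Psi)_\theta\times W'$, where $W'$ acts on $\Psi^\perp$. Near $\pi(\lambda)$, the variety $\mathcal C$ is therefore the product
$$\bigl((\C\Psi\cap\hh_\theta)/W(\Psi)_\theta\bigr)\times\bigl(\Psi^\perp/W'\bigr),$$
compatibly with $g$. The points with singularity $\Psi$ form $\{0\}\times\Psi^\perp/W'$, and $\mathcal C_\tau$ is locally the fixed locus of $g$ in this subvariety. So the multiplicity is the colength of the ideal in $\C[E\cap\C\Psi]$ generated by the $W(\Psi)_\theta$-invariants of positive degree. By Lemma \ref{CLOSED} and Springer's theorem, it depends only on $\tau$ and $\zeta$.\qed

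\subsection{\bf Thom polynomials}
{\it Proof of Proposition \ref{THOM}.} We may assume that $\tau$ occurs for one of the rows. Let $J$ be the space of jets of functions of $\sx,\sy$ that vanish at $0$ together with their differential. We take the order of the jets greater than the rank of every $\Delta$ under consideration. Then all singularities occurring in our families are determined by their jets.

The jet group $\mathcal K$ of pairs (coordinate change $\psi$, unit $\epsilon$) acts on $J$ by $\phi\mapsto\epsilon^2\,\phi\circ\psi^{-1}$. It contains $GL_2\times GL_1$, and hence $g(v)$.

For each row, define $\jmath:\mathcal C\to J$ by taking the jet of $f_\beta$ at the singular point. This map commutes with $g(v)$. We claim that the induced map $\mathcal K\times\mathcal C\to J$ is a submersion. By (4), any $\phi\in J$ is the sum of a vector tangent to the $\mathcal K$-orbit and of an expression
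$$\eta_1\,\partial_\sx f_\beta+\eta_2\,\partial_\sy f_\beta+\sum\dot\beta_i\phi_i$$
with constant coefficients. This expression vanishes to second order at the singular point. That says precisely that $(\dot\beta,\eta)$ is tangent to $\mathcal C$, and the expression is then its image under $d\jmath$. Taking $g$-invariants of the tangent maps, we find that
\begin{equation}\label{sub}
\mathcal K^g\times\mathcal C^g\longrightarrow J^g\quad\text{is a submersion.}
\end{equation}

The jets with a singularity of a given type $\Psi$ form one $\mathcal K$-orbit. The fixed locus of $g$ in this orbit is smooth, and its connected components are orbits of the identity component of $\mathcal K^g$. The diagram automorphism induced by $g$ is constant on each component, by simultaneous resolution. Let $\Sigma_\tau\subset J^g$ be the closure of the union of the components which have type $\tau$ and codimension $r=r(\tau)$. It does not depend on the row. By (\ref{sub}) and Lemma \ref{MULT}, its scheme-theoretic preimage in $\mathcal C^g$ is $\mathcal C_\tau$.

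The variety $\Sigma_\tau$ is stable under the centralizer of $g$ in $GL_2\times GL_1$. This centralizer is the diagonal torus if $x_0\neq y_0$, and the whole group otherwise. Since $J^g$ is a vector space, the equivariant class of $\Sigma_\tau$ is a homogeneous polynomial $\mathcal T_\tau$ of degree $r$ in three variables. It is symmetric in the first two if $x_0=y_0$.

Restrict this class to the one-parameter subgroup $g(v)g(1)^{-1}$, and pull it back by $\jmath\pi$. This subgroup has weights $6(m_1,m_2,m_1+m_2-1)$, and it acts on $E$ with weight $6$. So every linear subspace of $E$ of codimension $r$ has class $6^r$ times the generator. Lemma \ref{MULT} yields
$$\mathcal T_\tau(m_1,\,m_2,\,m_1+m_2-1)=\mu_\tau\,N_\tau(\Delta,\sigma).\qed$$

\section{\sc Interpolation}\label{S5}

Fix a word $\bw$, and let $\Lambda=\K[v^{\pm1},z^{\pm1},u]$. Each row of (\ref{table}), with a choice of $n$, of the sign and of the cube root, gives a curve in $\mathrm{Spec}\,\Lambda$ parametrized by $v$. We call these the {\em Vogel curves}. Each of them carries the function $\br\bw_R$.

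The unordered pairs of monomials $\{x,y\}$ are distinct for distinct curves. Hence two Vogel curves can meet only where $v$ is a root of unity.

\subsection{\bf Finitely many root systems}

\begin{lemma}\label{FIN}
For any finite set $\mathcal V$ of Vogel curves, some element of $\Lambda$ restricts to $\br\bw_R$ on each of them.
\end{lemma}

{\it Proof.} The image $\Lambda_{\mathcal V}$ of $\Lambda$ in $\K[v^{\pm1}]^{\mathcal V}$ is a submodule whose cokernel is supported at roots of unity. Let $\chi$ be a linear functional on $\K(v)^{\mathcal V}$ with $\chi(\Lambda_{\mathcal V})\subset\K[v^{\pm1}]$. Since $\K[v^{\pm1}]$ is a principal ideal domain, it suffices to prove that for all such $\chi$ the function $\chi(\br\bw)$ has no pole at any root of unity $\xi$.

Put $\zeta=\xi^6$, and view $N_\tau$ as a vector indexed by $\mathcal V$. The completion of $\Lambda_{\mathcal V}$ at $v=\xi$ is a product over the points of $\mathrm{Spec}\,\Lambda$ at which our curves meet the plane $v=\xi$. Consider one such point, given by $\{x_0,y_0\}$. The completed local ring of $\Lambda$ there consists of the power series in
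$$\varepsilon=\log(t/\zeta),\qquad\log(x/x_0),\qquad\log(y/y_0),$$
symmetric in the last two if $x_0=y_0$. On a Vogel curve through this point, these three functions become $\varepsilon$, $m_1\varepsilon$ and $m_2\varepsilon$. By Proposition \ref{THOM}, the vector $\varepsilon^{r(\tau)}N_\tau$ therefore lies in the completion of $\Lambda_{\mathcal V}$. Consequently
\begin{equation}\label{pole}
\chi(N_\tau)\text{ has a pole of order at most }r(\tau)\text{ at }v=\xi.
\end{equation}

Take a large prime $\ell$ that splits completely in a number field containing $\xi$ and the coefficients of $\chi$. Embed this field in $\Q_\ell$. By Dirichlet's theorem there is a prime $p$ such that $v_0=1/p$ satisfies $\mathrm{val}_\ell(v_0-\xi)=1$. Since $\ell$ is large, each of the finitely many rational functions $\chi(N_\tau)$ and $\chi(\br\bw)$ has $\ell$-adic valuation at $v_0$ equal to its order at $\xi$.

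Let $k$ have $p^6$ elements. By Proposition \ref{MODEL} and (\ref{ctau}),
$$\chi(\br\bw)(v_0)=\sum_\tau c_\tau\,\chi(N_\tau)(v_0).$$
Every term is $\ell$-integral, by Proposition \ref{SMITH} and (\ref{pole}). Hence $\chi(\br\bw)$ has no pole at $\xi$.\qed

\subsection{\bf The infinite series}
The following lemma is in the spirit of Gelfond's theorem on functions that take integer values on a geometric progression \cite{Ge}.

\begin{lemma}\label{GEL}
Let $\kappa=v^d$ with $d>0$, and let $f_0,f_1,\ldots\in\K[v^{\pm1}]$ be such that the exponents in $f_n$ are $O(n+1)$. Suppose that for each $N$ there is $\Phi\in\K[v^{\pm1},Y^{\pm1}]$ with $\Phi(v,\kappa^n)=f_n$ for $n\le N$. Then one such $\Phi$ works for all $n$.
\end{lemma}

{\it Proof.} Let $I_m=\{i\in\Z:-m/2\le i<m/2\}$, and let $\mathsf E$ be the shift of sequences. Let $D_m(f)$ be the zeroth term of the sequence $\prod_{i\in I_m}(\mathsf E-\kappa^i)f$.

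For $f_n=\kappa^{jn}$ it equals $\prod_{i\in I_m}(\kappa^j-\kappa^i)$. This is divisible by $(1-\kappa)\cdots(1-\kappa^m)$, because Gaussian binomial coefficients are Laurent polynomials. By the hypothesis, the same product divides $D_m(f)$ for our sequence. The product has degree $dm(m+1)/2$. But the exponents in $D_m(f)$ lie in an interval of length $dm^2/4+O(m)$. Hence $D_m(f)=0$ for all $m\ge m_0$, for some $m_0$.

Take $\Phi$ for $N=m_0$, and reduce it modulo $\prod_{n<m_0}(Y-\kappa^n)$ so that its $Y$-exponents lie in $I_{m_0}$. The sequences $f_n$ and $\Phi(v,\kappa^n)$ then have the same $D_m$ for every $m$. They coincide, since $D_m(f)$ is $f_m$ plus a combination of earlier terms.\qed

\smallskip
The Vogel curves of the first four rows lie on three surfaces:
\begin{equation}\label{surf}
u=t+z\quad(A_n),\qquad u=-t-z\quad(B_n),\qquad u=t^2+z/t\quad(C_n,D_n).
\end{equation}
On each surface they are given by $z=\pm z_n$, where $z_n$ runs through a geometric progression. Let $f_n^\pm$ be the corresponding values of $\br\bw$. By Lemma \ref{FIN} and (\ref{hull}), Lemma \ref{GEL} applies to $f_n^++f_n^-$ and to $(f_n^+-f_n^-)/z_n$, with $Y$ proportional to $z^2$. So each surface carries a regular function that restricts to $\br\bw_R$ on all curves of its series.

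\subsection{\bf Proof of Proposition \ref{WORD}}
By {\em components} we mean the three surfaces (\ref{surf}) and the finitely many Vogel curves of the last six rows. Each component now carries a regular function. These functions define a class in the finitely generated $\Lambda$-module
$$\mathcal M=\mathrm{coker}\Bigl(\Lambda\to\bigoplus_{\text{components }\mathcal Y}\K[\mathcal Y]\Bigr).$$
We show that this class vanishes at every maximal ideal $\mathfrak m$.

Call $\mathfrak m$ {\em special} if $v$ is a root of unity and $z\in\pm t^{\Z}$ at $\mathfrak m$. Each surface through a special point contains infinitely many Vogel curves through it. Apply Lemma \ref{FIN} to $N$ of these curves on each such surface, together with the curves of the last six rows. A function on a surface that vanishes on $N$ curves through $\mathfrak m$ lies in $\mathfrak m^N$. So our class lies in $\mathfrak m^N\mathcal M_{\mathfrak m}$ for all $N$. It vanishes at $\mathfrak m$ by Krull's intersection theorem.

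On the curves of the last six rows we have $z\in\pm t^\Z$. They meet other components only where $v$ is a root of unity, since none of them has $x$ or $y$ identically equal to $t,-t$ or $t^2$. So at a non-special point of such a curve, $\mathcal M_{\mathfrak m}=0$.

It remains to glue the three surfaces. The Lagrange interpolant in $u$ of their three functions has coefficients in $\K(v,z)$. Poles can occur only along the curves $z=-t$, $z=\pm t^2$ and $t=\pm1$ of the $(v,z)$-plane. Each irreducible component of these curves contains a point at which $v$ is a root of unity and $z\in\pm t^\Z$. All points above it are special, so the three functions come from one polynomial in $u$ with coefficients regular at that point. The Lagrange interpolant is its remainder modulo a monic cubic, and so it is regular there too. Hence it has no poles.

We obtain an element of $\Lambda$ with all the required restrictions. The set of Vogel curves and their functions are invariant under multiplying $v$ by sixth roots of unity. Averaging gives an element of $\K[t^{\pm1},z^{\pm1},u]$. The required identities are defined over $\Q$, so we may apply a $\Q$-linear retraction $\K\to\Q$ to its coefficients. This proves Proposition \ref{WORD} and Theorem \ref{MAIN}.\qed

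\subsection{\bf Proof of Theorem \ref{EXC}}
Put $b=-a$, and substitute $x=tb$, $y=b^2$, so that $z=b^3$. The eight values of $b$ in the theorem then give rows of (\ref{table}), up to the order of $x,y$. These values and their conjugates are the roots of
\begin{equation}\label{node}
(b^3-t)(b^2-t)(b^2+tb+t^2)(b-t)(b+t^2)(b-t^2)(b-t^3)(b-t^5).
\end{equation}
This polynomial is monic of degree $12$, and its constant term is a unit. Reduce the polynomial $K$ from the proof of Theorem \ref{MAIN} modulo (\ref{node}). The result is the unique $K_{\rr,\sss}\in\Q[q^{\pm1},t^{\pm1},b]$ of degree at most $11$ that interpolates the $K^R$. It remains to show that no prime $p$ divides its denominators.

By (\ref{KR}) and (\ref{expand}), the $K^R$ have integer coefficients. Over $\mathbb F_p(t)$, the eight factors of (\ref{node}) are pairwise coprime, with two exceptions. The factors $b\mp t^2$ generate the ideal $(b-t^2,\,2)$. The factors $b-t$ and $b^2+tb+t^2$ generate $(b-t,\,3)$. By the Chinese remainder theorem over the localization of $\Z[q,t]$ at $(p)$, we need only the congruences
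$$K^{E_6}\equiv K^{F_4}\pmod2,\qquad K^{D_4}\equiv K^{G_2}\pmod3.$$
By (\ref{expand}), it suffices to show that $\br\bw_\Delta\equiv\br\bw_R\pmod p$ when $\sigma$ has prime order $p$.

Consider the $\sigma$-invariants in $\mathbb F_p[t^{\pm1}][Q(\Delta)]$ modulo the image of $1+\sigma+\cdots+\sigma^{p-1}$. This quotient is $\mathbb F_p[t^{\pm1}][Q]$. The functional $\ev$ and every operator commuting with $\sigma$ descend to it. The operators $\sZ$, $\Pi_j$, and $\sT_i$ for $\sigma$-fixed $\alpha_i$, induce their namesakes for $R$.

Now take an orbit of $p$ simple roots $\alpha_i$ with sum $\alpha$, and let $c\in Q$. Then $\sT_iX_c=X_c\,\psi(X_{\alpha_i},t)$ for one integral Laurent polynomial $\psi$. The product of these $\sT_i$ sends $X_c$ to $X_c\prod_i\psi(X_{\alpha_i},t)$. Modulo $p$, its $\sigma$-fixed monomials add up to $X_c\,\psi(X_\alpha,t^p)$. This is the operator (\ref{DL}) for the long root $\alpha$ of $R$. Multiplying along a reduced word for $s_\vth$, we see that $\sT$ also induces its namesake. The congruence follows.\qed

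\section{\sc Examples and confirmations}\label{S6}

\subsection{\bf Congruences for $E_8$}
The three surfaces (\ref{surf}) are cut out by
$$(x^2-t^2)(y^2-t^2)(x-t^2)(y-t^2).$$
Substituting $x=t^6$, $y=t^{10}$ gives the claim from the introduction: for every torus knot, the classical series determine $\JD^{E_8}$ modulo
$$(1-t^4)(1-t^8)(1-t^{10})(1-t^{18}).$$
Similarly, by (\ref{node}), the other seven members of the exceptional series determine it modulo
$$(1-t^2)(1-t^6)(1-t^9)(1-t^{12})(1-t^{14}).$$

The last factor says that $\JD^{E_8}\equiv\JD^{A_1}\pmod{1-t^{14}}$. For the trefoil, the normalized $E_8$ polynomial in \cite{CE} begins with
$$1+q\,(t+t^6+t^{10}-t^{20}-t^{24}-t^{29}).$$
Modulo $1-t^{14}$, its coefficient of $q$ vanishes and its coefficient of $q^2$ becomes $t-t^2$. These are the corresponding coefficients for $A_1$.

\subsection{\bf Counting subsystems}
Let $\xi=1$ and $\sigma=1$, and take $\tau=A_2$. Then $\Sigma_\tau$ is the hypersurface on which the Hessian vanishes. Its class is $4(m_1+m_2-1)-2(m_1+m_2)=h-2$. This is indeed the number of $A_2$ subsystems containing $\theta$.

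Let $\zeta$ be a primitive fourth root of unity, and take $R=E_8$. Then $x_0=y_0=-1$, and $J^g$ consists of odd functions. The generic singularity is $D_4$. The discriminant of the cubic term has class $4h-6(m_1+m_2)=24$, and it corresponds to $D_6$ with its nontrivial automorphism. Here $\mu_\tau=4$, so there are $6$ closed subsystems of this type.

\subsection{\bf The trefoil}
Put $\eta=qt^{-1}z^2$, and let $h_2$ be the coefficient of $\epsilon^2$ in
$$\frac1{1-\eta\epsilon}\prod_{x'\in\{q^{-1},\,x,\,y\}}\frac{1-\epsilon z^2/x'}{1-\epsilon x'}.$$
Consider the Laurent polynomial
\begin{equation}\label{tref}
q^2\Bigl(\eta+(1-\eta)\bigl(tq^{-1}+z^2+h_2\bigr)\Bigr).
\end{equation}
A direct expansion shows that it contains both adjoint trefoil polynomials of \cite{CE}. For $x=t$ and $y^2=-a$, it is the composite superpolynomial $H\!D_{3,2}([\omega_1,\omega_1];q,t,a)$. For $x=-ta$ and $y=a^2$, it is the exceptional hyperpolynomial $H^{\mathfrak{ad}}_{3,2}(q,t,a)$. Theorem \ref{MAIN} shows that the composite and exceptional constructions have such a common source for every torus knot.

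\medskip
{\sf Conclusion.}
The polynomial $U_{\rr,\sss}$ is unique only modulo the ideal of the Vogel curves. Theorem \ref{EXC} removes the ambiguity on the exceptional series by a bound on the degree, which need not give the shortest formula. The bracket in (\ref{tref}) is symmetric in $q^{-1},x,y$ when $z$ and $t/q$ are kept fixed. Whether $U_{\rr,\sss}$ can always be chosen with this symmetry, as \cite{BMM} suggests, remains open. So does the extension to the colors $m\vth$ and to iterated torus knots.

\begin{thebibliography}{BMM}

\bibitem[BM]{BM} L.~Bishler, A.~Mironov, {\em Torus knots in adjoint representation and Vogel's universality}, Eur. Phys. J. C 85 (2025), 911; arXiv:2506.06219.

\bibitem[BMM]{BMM} L.~Bishler, A.~Mironov, A.~Morozov, {\em Macdonald deformation of Vogel's universality and link hyperpolynomials}, Phys. Lett. B 868 (2025), 139695; arXiv:2505.16569.

\bibitem[BrM]{BrM} M.~Brou\'e, G.~Malle, {\em Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis}, Math. Ann. 292 (1992).

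\bibitem[Ca]{Ca} W.~Casselman, {\em The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).

\bibitem[CJ]{CJ} I.~Cherednik, {\em Jones polynomials of torus knots via DAHA}, IMRN (2013); arXiv:1111.6195.

\bibitem[CJJ]{CJJ} I.~Cherednik, {\em DAHA-Jones polynomials of torus knots}, Selecta Math. 22 (2016); arXiv:1406.3959.

\bibitem[CE]{CE} I.~Cherednik, R.~Elliot, {\em Refined composite invariants of torus knots via DAHA}, arXiv:1503.01441.

\bibitem[DG]{DG} P.~Deligne, B.~Gross, {\em On the exceptional series, and its descendants}, C. R. Math. Acad. Sci. Paris 335 (2002).

\bibitem[Ge]{Ge} A.~Gelfond, {\em Sur les fonctions enti\`eres, qui prennent des valeurs enti\`eres dans les points $\beta^n$}, Mat. Sbornik 40 (1933).

\bibitem[Ka]{Ka} M.~Kazarian, {\em Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys 58 (2003).

\bibitem[KM]{KM} H.~Khudaverdian, R.~Mkrtchyan, {\em Diophantine equations, Platonic solids, McKay correspondence, equivelar maps and Vogel's universality}, J. Geom. Phys. 114 (2017).

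\bibitem[Lo]{Lo} E.~Looijenga, {\em A period mapping for certain semi-universal deformations}, Compositio Math. 30 (1975).

\bibitem[MMk]{MMk} A.~Mironov, R.~Mkrtchyan, {\em A note on universality in refined Chern-Simons theory}, arXiv:2605.12469.

\bibitem[MMM]{MMM} A.~Mironov, R.~Mkrtchyan, A.~Morozov, {\em On universal knot polynomials}, JHEP 02 (2016), 078; arXiv:1510.05884.

\bibitem[MM]{MM} A.~Mironov, A.~Morozov, {\em Universal Racah matrices and adjoint knot polynomials I. Arborescent knots}, Phys. Lett. B 755 (2016); arXiv:1511.09077.

\bibitem[PM]{PM} B.~Patureau-Mirand, {\em Caract\`eres sur l'alg\`ebre de diagrammes trivalents $\Lambda$}, Geom. Topol. 6 (2002).

\bibitem[Ri]{Ri} R.~Rim\'anyi, {\em Thom polynomials, symmetries and incidences of singularities}, Invent. Math. 143 (2001).

\bibitem[Sl]{Sl} P.~Slodowy, {\em Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

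\bibitem[Sp]{Sp} T.~A.~Springer, {\em Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

\bibitem[TV]{TV} D.~Treumann, A.~Venkatesh, {\em Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016).

\bibitem[Vo]{Vo} P.~Vogel, {\em The universal Lie algebra}, preprint, 1999.

\end{thebibliography}
\end{document}
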